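\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\epsilon}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\title{Strong local minima in Calculus of Variations:\\ the case of broken extremals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known quasiconvexity-based sufficient conditions for local minima cannot hold when the gradient of the extremal jumps across a surface. We give sufficient conditions that cover such extremals, and show that they are also necessary for minimality with a natural rate of growth. They yield $W^{1,\infty}$ weak-* local minima with no hypothesis at infinity, and strong local minima under one uniform continuity hypothesis, which cannot be omitted. For $C^1$ extremals of uniformly polyconvex energies with Dirichlet data, we show that no hypothesis at infinity is needed in dimensions two and three, and that this is false in all higher dimensions.
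\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded $C^1$ domain, and let $W(x,u,F)$ be a continuous function on $\Ob\times\R^m\times\R^{m\times d}$. We study the functional
\begin{equation}
E(y)=\int_\Omega W(x,y(x),\nabla y(x))\,dx
\end{equation}
on Lipschitz maps with prescribed values on $\dO_1$. Here $\dO_1$ is a relatively open subset of $\dO$ of class $C^1$, possibly empty, and $\dO_2=\dO\setminus\overline{\dO_1}$ is the free boundary. We write $\nu$ for the outer unit normal and $(\cdot,\cdot)$ for the Euclidean product of vectors or matrices, and we set
\[
\Var=\{\phi\in W^{1,\infty}(\Omega;\R^m):\phi|_{\dO_1}=0\},\qquad \Delta E(\phi)=E(y+\phi)-E(y).
\]

\begin{defn}
A sequence $\{\phi_n\}\subset\Var\setminus\{0\}$ is a \textbf{strong variation} if $\|\phi_n\|_\infty\to0$. It is a \textbf{weak-* variation} if, in addition, $\sup_n\|\nabla\phi_n\|_\infty<\infty$. The map $y$ is a \textbf{strong} (\textbf{weak-*}) \textbf{local minimizer} if $\Delta E(\phi_n)\ge0$ for large $n$ along each strong (weak-*) variation.
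\end{defn}

Sufficient conditions for strong local minima go back to Weierstrass when $d=1$ and to Hestenes \cite{hest} when $m=1$. For the vectorial case Ball \cite{ball} conjectured that a smooth extremal is a strong local minimizer if its second variation is uniformly positive and $W$ is uniformly quasiconvex along it. Grabovsky and Mengesha proved this for $C^1$ extremals, first for weak-* local minima \cite[Theorem 3]{gm07}, and then, under growth, continuity and coercivity hypotheses, for strong ones \cite{gm09}. Campos Cordero \cite{cc} found another proof, obtained $L^p$-local minimality, and treated gradients of vanishing mean oscillation. Campos Cordero and Koumatos \cite{ck} admitted domains with corners. For merely Lipschitz extremals the statement is false, by an example of Kristensen and Taheri \cite{kt}.

None of these sufficiency theorems allows $\nabla y$ to jump across a surface, which is how a phase boundary appears in nonlinear elasticity. In fact, as explained in \cite[Section 4]{gm07}, their hypotheses are never satisfied at such a \emph{broken extremal}. Necessary conditions at a jump have been studied in detail \cite{gkt,gt11,gt14}. Our purpose is to supply matching sufficient conditions, for the following class of maps.

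\begin{defn}\label{def:pw}
A continuous map $y:\Ob\to\R^m$ is \textbf{piecewise smooth} if it is of class $C^1$ on $\Ob\setminus\Sigma$, where $\Sigma\subset\Ob$ is a compact $C^2$ hypersurface with boundary $\partial\Sigma=\Sigma\cap\dO$, and the following holds.
\begin{enumerate}
\item[(a)] There is a $C^2$ diffeomorphism $X$ of $\Sigma\times[-\delta_0,\delta_0]$ onto a neighborhood $U$ of $\Sigma$ in $\Ob$, with $X(s,0)=s$ and $X(\partial\Sigma\times[-\delta_0,\delta_0])=U\cap\dO\subset\dO_1\cup\dO_2$. We use $(s,t)=X^{-1}(x)$ as coordinates in $U$.
\item[(b)] On $\{\pm t\ge0\}$ we have $y=y_\pm$ with $y_\pm\in C^2(U;\R^m)$, and $a(s)=\partial_t(y_+-y_-)(s,0)$ vanishes nowhere.
\end{enumerate}
\end{defn}

Thus $\Sigma$ may be empty, curved or disconnected, and it may meet the fixed and the free boundary transversally. Throughout, $y$ is piecewise smooth. We assume that the derivatives of $W$ in $(u,F)$ up to order two are continuous near the closure of $\{(x,y(x),\nabla y(x)):x\in\Omega\setminus\Sigma\}$. Near the points $(x,y(x),\nabla y_\pm(x))$, $x\in\Sigma$, we assume that $W$ is $C^2$ in all variables.

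For strong local minima we also use the following hypothesis, with some $p\ge2$.
\begin{itemize}
\item[(G$_p$)] For each $\eps>0$ there is $\delta>0$ such that
\[
|W(x,u,F)-W(x',y(x'),F')|\le\eps(1+|F|^p)
\]
whenever $|x-x'|+|u-y(x)|\le\delta$ and $|F-F'|\le\delta(1+|F|)$.
\end{itemize}
Summing along rays shows that (G$_p$) implies $|W(x,u,F)|\le C(1+|F|^p)$ for $u$ near $y(x)$. The growth and continuity hypotheses of \cite{gm09,ck} imply (G$_p$). We make no separate coercivity assumption.

Two settings are treated at once. In the \emph{strong setting} (G$_p$) holds and ``variation'' means strong variation. In the \emph{weak-* setting} nothing is assumed at infinity, $p\ge2$ is arbitrary, and ``variation'' means weak-* variation. In the latter setting the pointwise estimates in our lemmas are asserted on each bounded set of matrices, with constants depending on the set.

\section{The size of a variation}
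In \cite{gm07} the increment $\Delta E(\phi)$ is compared with $\|\nabla\phi\|_2^2$. For a broken extremal this scale is too coarse. Displacing $\Sigma$ by $\eps$ changes the gradient by order one in a layer of width $\eps$. Hence $\|\nabla\phi\|_2^2$ is of order $\eps$, while $\Delta E$ is of order $\eps^2$. A change of phase at distance $|t|$ from $\Sigma$ should therefore be given the weight $|t|$.

Fix $\zeta\in C_c^\infty(-\delta_0,\delta_0)$ equal to $1$ near $0$. In $U$ let
\[
A(x)=\zeta(t)\,a(s)\otimes\nabla t,\qquad \Lambda(x)=\{0,-\sgn t\},
\]
and outside $U$ let $A=0$, $\Lambda=\{0\}$. On $\Sigma$ the matrix $A$ is the jump of $\nabla y$. With $\Phi(G)=\max\{|G|^2,|G|^p\}$ we define
\begin{equation}\label{V}
V(x,G)=\min_{\lambda\in\Lambda(x)}\{\Phi(G-\lambda A(x))+|\lambda t|\},\qquad
D(\phi)=\int_\Omega\{V(x,\nabla\phi)+|\phi|^2\}\,dx,
\end{equation}
where $\lambda t=0$ outside $U$. For a variation $\{\phi_n\}$ we put
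\begin{equation}
\delta E=\liminf_{n\to\infty}\frac{\Delta E(\phi_n)}{D(\phi_n)}.
\end{equation}
We always have $V\le\Phi$. For $x$ in a compact subset of $\Ob\setminus\Sigma$ we also have $V\ge c\Phi$, and $V=|G|^2$ for small $G$. Another choice of $X$ or $\zeta$ changes $V$ by a bounded factor. If $\Sigma=\emptyset$ and $p=2$, then $D(\phi)=\|\phi\|_{H^1}^2$.

For $d=1$ a weight of this kind is the ``order function'' in Osmolovskii's theory of broken extremals \cite{mo,osm}, where the second variation acquires extra terms at the corners. Our main result is a counterpart of that theory for multiple integrals. The additional difficulty is that the pointwise Weierstrass inequality is replaced by quasiconvexity. A variation must then be localized, with errors that are small compared with $D(\phi)$, and $D(\phi)$ can be much smaller than $\|\nabla\phi\|_2^2$.

\section{Reformulation of the problem}
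Write $P$ and $W_u$ for the derivatives of $W$ in $F$ and $u$ along $y$. The Euler--Lagrange equation is
\begin{equation}\label{EL}
\int_\Omega\{(P,\nabla\phi)+(W_u,\phi)\}\,dx=0\qquad\text{for all }\phi\in\Var.
\end{equation}
As in \cite{gm07}, it allows us to write $\Delta E(\phi)=\int_\Omega W^\circ(x,\phi,\nabla\phi)\,dx$, where
\[
W^\circ(x,\phi,G)=W(x,y+\phi,\nabla y+G)-W(x,y,\nabla y)-(W_u,\phi)-(P,G).
\]
Let $Q(x,\phi,G)$ be the quadratic term in the Taylor expansion of $W^\circ$ at $(\phi,G)=(0,0)$.

Put $\CC(x_0)=\{z\in\R^d:(z,\nu(x_0))<0\}$ if $x_0\in\overline{\dO_2}$, and $\CC(x_0)=\R^d$ otherwise. A \emph{test map} is a compactly supported Lipschitz map $v:\R^d\to\R^m$. For $\beta\ge0$ consider the inequality
\begin{equation}\label{QC}
\int_{\CC(x_0)}W^\circ(x_0,0,\nabla v)\,dz\ge\beta\int_{\CC(x_0)}V(x_0,\nabla v)\,dz
\end{equation}
for all $x_0\in(\Omega\cup\dO_2)\setminus\Sigma$ and all test maps $v$. When $\beta=0$ this is quasiconvexity in the interior and at the free boundary \cite{bm}.

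We will use the Weierstrass inequality \cite{graves}, \cite[Section 3]{gt14}. It says that if $g$ is continuous, $g(G)=o(|G|)$ at $0$, and $\int_{\R^d}g(\nabla v)\,dz\ge0$ for all test maps, then $g\ge0$ on matrices of rank one.

\subsection{The jump conditions and the second variation}
On $\Sigma$ let $\jump{\cdot}$ be the trace from $t>0$ minus the trace from $t<0$, and let $\av{\cdot}$ be the mean of the two traces. Set
\[
\xi=\nabla t|_\Sigma,\qquad B=\jump{P},\qquad b=\jump{W_u},\qquad d\sigma=dS/|\xi|.
\]
The fields $a,B,b$ are of class $C^1$. In $U$ we have $dx=J\,d\sigma\,dt$, with $J\in C^1$ and $J(s,0)=1$.

\begin{lemma}\label{lem:jump}
Assume \eqref{EL}, and \eqref{QC} with $\beta=0$. Then
\begin{equation}\label{jc}
B\xi=0,\quad B^Ta=0,\quad \jump{W}=(P_\pm,A)\ \text{ on }\Sigma,\qquad B\nu=0\ \text{ on }\Sigma\cap\dO_2.
\end{equation}
Moreover, there is a continuous function $\kappa$ on $\Sigma$ such that, uniformly in $s$,
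\begin{equation}\label{kappa}
W^\circ(x,0,-\sgn(t)A(x))=\kappa(s)|t|+o(t)\qquad\text{as }t\to0.
\end{equation}
\end{lemma}

The relations \eqref{jc} are known. The second one is the roughening condition of \cite{gt11}, and their derivation below is that of \cite{gt14}.

\begin{proof}
The equalities $B\xi=0$ and $B\nu=0$ follow from \eqref{EL}. At a point of $\Sigma$ let $W^\circ_\pm$ be the one-sided limits of $W^\circ(x,0,\cdot)$. They are nonnegative on matrices of rank one, and $W^\circ_-(A)+W^\circ_+(-A)=(B,A)=0$. So both terms vanish, which is the third relation. The function $\xi'\mapsto W^\circ_-(a\otimes\xi')$ then has a minimum at $\xi$, which gives $B^Ta=0$.

The rows $B_i$ of $B$ are thus vector fields tangent to $\Sigma$. From now on we extend $a$, $b$ and the vector fields $B_i$ to $U$ so that they are independent of $t$ in the coordinates $(s,t)$. Then $B\nabla t=0$ and $B^Ta=0$ in $U$, differentiation along $B_i$ commutes with $\partial_t$, and
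\[
k=(B,\nabla a)+(b,a)
\]
depends only on $s$.

Let $e_\pm$ be the left side of \eqref{kappa} for $\pm t>0$, continued across $\Sigma$ by using $y_\pm$ in place of $y$. These functions are $C^1$ near $\Sigma$ and vanish on $\Sigma$. It suffices to show that $e_++e_-=o(t)$, for then we may take $\kappa=\partial_te_+$. Let $j=y_+-y_-$, and let $\tilde B$, $\tilde b$ be the differences of the values of $W_F$, $W_u$ along $y_+$ and along $y_-$. Since $j$ and $\nabla j-A$ are $O(t)$, Taylor's formula gives
\[
e_++e_-=(\tilde B,A)-(\tilde B,\nabla j-A)-(\tilde b,j)+O(t^2).
\]
Here
\[
(\tilde B,\nabla j-A)+(\tilde b,j)=(B,\nabla j)+(b,j)+O(t^2)=kt+o(t).
\]
The $C^1$ field $Y=\tilde B^Ta$ vanishes on $\Sigma$, so $(\tilde B,A)=(Y,\nabla t)=t\dv Y|_\Sigma+o(t)$. By \eqref{EL} we have $\dv\tilde B=b$ on $\Sigma$, and therefore $\dv Y|_\Sigma=k$.
\end{proof}

For the rest of this section, and in Sections \ref{sec:orth} and \ref{sec:loc}, we assume the conclusions of Lemma~\ref{lem:jump}. Let
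\[
\CH=\{\psi\in H^1(\Omega\setminus\Sigma;\R^m):\ \psi|_{\dO_1}=0,\ \jump{\psi}=ha\text{ for a scalar function }h\},
\]
\[
\|\psi\|_*^2=\int_\Omega(|\nabla\psi|^2+|\psi|^2)\,dx+\frac12\int_\Sigma h^2\,d\sigma .
\]
For $\psi\in\CH$ the symbol $\nabla\psi$ always means the gradient off $\Sigma$. Let $\CV$ consist of those $\psi\in\CH$ that are $C^1$ on $\Ob\setminus\Sigma$ and up to $\Sigma$ from each side. In $U$ we split any map $\psi$ as
\begin{equation}\label{split}
\psi=wa+\psi^\perp,\qquad w=(a,\psi)/|a|^2 .
\end{equation}
If $\psi\in\CH$, then $\psi^\perp$ is $H^1$ across $\Sigma$ and $w$ is $H^1$ on each side. Approximating them separately and using a partition of unity, we see that $\CV$ is dense in $\CH$.

The \textbf{second variation} is the quadratic form on $\CV$ given by
\begin{equation}\label{secvar}
\delta^2E(\psi)=\int_\Omega Q(x,\psi,\nabla\psi)\,dx+\int_\Sigma\Big\{\frac12\kappa h^2+h(B,\av{\nabla\psi})+h(b,\av{\psi})\Big\}\,d\sigma .
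\end{equation}
We will see that it is the coefficient of $\eps^2$ in the energy when $y$ is replaced by $y+\eps\psi$ and the interface moves to $t=-\eps h$. Second variations with a moving interface were studied as necessary conditions by Grabovsky, Kucher and Truskinovsky \cite{gkt}.

\subsection{The reduced Lagrangian}
Near the other phase, that is at $G=\lambda A+H$ with $\lambda\ne0$, the function $W^\circ$ contains the linear term $\lambda\{(B,H)+(b,\phi)\}$. This term is not bounded by $V+|\phi|^2$. The jump conditions allow us to remove it with a null Lagrangian.

\begin{lemma}\label{lem:null}
There is a quadratic form $N(x,\phi,G)$ in $(\phi,G)$, with coefficients continuous on $\Ob$ and zero outside $U$, that has the following properties.
\begin{enumerate}
\item[(a)] $N(x,\phi,G+\lambda A)=N(x,\phi,G)+\lambda\zeta^2J^{-1}\{(B,G)+(b,\phi)\}$ for $\lambda\in\R$.
\item[(b)] $\int_\Omega N(x,\phi,\nabla\phi)\,dx=0$ for $\phi\in\Var$, while for $\psi\in\CV$
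\[
\int_\Omega N(x,\psi,\nabla\psi)\,dx=-\int_\Sigma h\{(B,\av{\nabla\psi})+(b,\av\psi)\}\,d\sigma .
\]
\item[(c)] $\int_{\CC(x_0)}N(x_0,0,\nabla v)\,dz=0$ for $x_0\in\Omega\cup\dO_2$ and all test maps $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\phi=wa+\phi^\perp$ as in \eqref{split}. Since $B^Ta=0$,
\begin{equation}\label{Bphi}
(B,\nabla\phi)+(b,\phi)=(B,\nabla\phi^\perp)+(b,\phi^\perp)+kw .
\end{equation}
Let $M=w\{(B,\nabla\phi^\perp)+(b,\phi^\perp)\}+\frac12kw^2$, and let $\dv_\sigma$ be the divergence in $s$ with respect to $\sigma$. Define $N(x,\phi,\nabla\phi)$ by
\[
JN=\zeta'M+\zeta\Big\{\partial_tw\,[(B,\nabla\phi^\perp)+(b,\phi^\perp)+kw]+w(b,\partial_t\phi^\perp)-\sum_i\partial_t\phi_i^\perp\dv_\sigma(wB_i)\Big\}.
\]
Adding $\lambda A$ to $\nabla\phi$ adds $\lambda\zeta$ to $\partial_tw$ and changes nothing else in this formula. With \eqref{Bphi}, this proves (a).

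For any pair $(w,\phi^\perp)$ in which $w$ is Lipschitz on each side of $\Sigma$ and $\phi^\perp\in C^2(U)$, we have off $\Sigma$
\[
JN=\partial_t(\zeta M)-\zeta\sum_i\dv_\sigma(w\,\partial_t\phi_i^\perp\,B_i).
\]
Integrate with respect to $d\sigma\,dt$. The last term contributes nothing, because $w=0$ on $\dO_1$ and $B_i$ is tangent to $\partial\Sigma$ on $\dO_2$. Hence $\int N\,dx=-\int_\Sigma\jump{M}\,d\sigma$. For $\phi\in\Var$ we keep $w$, which is continuous, and approximate $\phi^\perp$ in $H^1(U)$. For $\psi\in\CV$ we apply the identity on each side and approximate $\psi^\perp$ there in $C^1$. In this case $\psi^\perp$ and its tangential derivatives do not jump, so
\[
\jump{M}=h\{(B,\nabla\psi^\perp)+(b,\psi^\perp)+k\av w\}.
\]
Now (b) follows from \eqref{Bphi}.

Finally, $N(x_0,0,\nabla v)$ is a linear combination of $2\times2$ Jacobians of components of $v$, taken in the constant directions $\partial_tX$ and $B_i$ at $x_0$. If $x_0\in\dO_2$, these directions are tangent to $\partial\CC(x_0)$. Integration by parts gives (c).
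\end{proof}

Fix $\beta\ge0$ and define the \emph{reduced Lagrangian} $R$, together with $q$ and $\kappa_\beta$, by
\[
R=W^\circ-N-\beta(V+|\phi|^2),\qquad q=Q-N-\beta(|G|^2+|\phi|^2),\qquad\kappa_\beta=\kappa-\beta .
\]
By \eqref{EL} and Lemma~\ref{lem:null}(b),
\begin{align}
\Delta E(\phi)-\beta D(\phi)&=\int_\Omega R(x,\phi,\nabla\phi)\,dx,\label{red1}\\
\delta^2E(\psi)-\beta\|\psi\|_*^2&=\int_\Omega q(x,\psi,\nabla\psi)\,dx+\frac12\int_\Sigma\kappa_\beta h^2\,d\sigma.\label{red2}
\end{align}
Formula \eqref{red2} extends $\delta^2E$ continuously to $\CH$.

Next we freeze $R$ at a point $x_0\in\Ob$. If $x_0\notin\Sigma$, let $f(G)=R(x_0,0,G)$ and $A_0=0$. If $x_0\in\Sigma$, let $A_0=A(x_0)$, and let $f(G)$ be the limit of $R(x,0,G)$ as $x\to x_0$ with $t<0$. The limit with $t>0$ is then $f(G+A_0)$. Indeed, \eqref{jc} gives $W^\circ_-(G+A_0)=W^\circ_+(G)+(B,G)$, the term $(B,G)$ is cancelled by Lemma~\ref{lem:null}(a), and the assertion for $V$ is clear from \eqref{V}. So one function $f$ describes both sides of the interface. Put
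\[
\Psi(G)=\min\{\Phi(G),\Phi(G-A_0)\}.
\]

\begin{lemma}\label{lem:freeze}
Given $x_0\in\Ob$ and $\eps,L>0$, there are $\delta>0$ and $C_\eps$ such that
\begin{equation}\label{freeze}
\big|R(x,\phi,\lambda A(x)+H)-\kappa_\beta|\lambda t|-f(\chi A_0+\hat H)\big|\le\eps(\Phi(H)+|\lambda t|)+C_\eps|\phi|^2
\end{equation}
whenever $x\notin\Sigma$, $|x-x_0|+|\phi|\le\delta$ and $|\hat H-H|\le\delta|H|+L|\phi|$. Here $\lambda\in\Lambda(x)$ and $\chi=\lambda+1_{\{t>0\}}\in\{0,1\}$ if $x_0\in\Sigma$, and $\lambda=\chi=0$ otherwise. Moreover, for all $x\notin\Sigma$ and all small $|\phi|$,
\begin{equation}\label{bounds}
|f(G)|\le C\Psi(G),\qquad|R(x,\phi,G)|\le C(V(x,G)+|\phi|^2).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\lambda$ and, if $x_0\in\Sigma$, a side of $\Sigma$. Let $g_x(\phi,H)=R(x,\phi,\lambda A(x)+H)$, so that $g_x(0,H)\to f(\chi A_0+H)$ as $x\to x_0$. For $x$ near $x_0$ and $H$ in a fixed neighborhood of $0$ we have $V(x,\lambda A+H)=|H|^2+|\lambda t|$. Hence $g_x$ is $C^2$ near the origin, and its Hessian is jointly continuous in $(x,\phi,H)$ up to $x_0$.

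If $\lambda=0$, then $g_x$ and its gradient vanish at the origin. If $\lambda\ne0$, then \eqref{kappa} and Lemma~\ref{lem:null}(a) give $g_x(0,0)=\kappa_\beta|t|+o(t)$. The gradients of $W^\circ$ and of $N$ at $(0,\lambda A)$ both equal $\lambda(b,B)+O(t)$, so the gradient of $g_x$ at the origin is $O(t)$. In particular, $f$ and its gradient vanish at $\chi A_0$.

By Taylor's formula and Young's inequality, we can therefore choose $\eta,\delta>0$ with the following property. For $|H|\le\eta$, both $g_x(\phi,H)-\kappa_\beta|\lambda t|$ and $f(\chi A_0+\hat H)$ differ from $\frac12(f''(\chi A_0)H,H)$ by at most half the right side of \eqref{freeze}.

For $|H|>\eta$ the left side of \eqref{freeze} is at most $o(1)(1+|H|^p)$ as $\delta\to0$. This follows from (G$_p$) and $p\ge2$ in the strong setting, and from uniform continuity on compact sets in the weak-* setting. Since $1+|H|^p\le C_\eta\Phi(H)$, decreasing $\delta$ proves \eqref{freeze}.

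The bound on $f$ follows from its behavior at $0$, at $A_0$ and at infinity. To bound $R$ near $x_0$, take $\hat H=H$ in \eqref{freeze}, with the minimizing $\lambda$ in \eqref{V} if $x_0\in\Sigma$. Compactness of $\Ob$ finishes the proof.
\end{proof}

\section{Necessary conditions and sufficient conditions}
For $\beta\ge0$ we consider three conditions.
\begin{enumerate}
\item[(i)] The Euler--Lagrange equation \eqref{EL} holds.
\item[(ii)$_\beta$] $\delta^2E(\psi)\ge\beta\|\psi\|_*^2$ for all $\psi\in\CV$.
\item[(iii)$_\beta$] Inequality \eqref{QC} holds for all $x_0\in(\Omega\cup\dO_2)\setminus\Sigma$ and all test maps.
\end{enumerate}
By Lemma~\ref{lem:jump}, condition (ii)$_\beta$ makes sense once the other two hold. No quasiconvexity condition is imposed on $\Sigma$ itself, not even where it meets the free boundary.

\begin{theorem}[Necessary conditions]\label{th:nec}
If $\delta E\ge\beta\ge0$ for every weak-* variation, then \textup{(i), (ii)$_\beta$} and \textup{(iii)$_\beta$} hold. In particular, they hold with $\beta=0$ if $y$ is a weak-* local minimizer.
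\end{theorem}

\begin{proof}
Since $D(\eps\phi)=O(\eps^2)$, the variations $\pm\eps\phi$ give (i).

For $x_0\in(\Omega\cup\dO_2)\setminus\Sigma$ use the needles $\phi_\eps=\eps v(\Xi(x)/\eps)$. Here $\Xi$ is a $C^1$ chart with $\Xi(x_0)=0$ and $\nabla\Xi(x_0)=I$ that takes $\Omega$ locally to $\CC(x_0)$. Then $\eps^{-d}\Delta E(\phi_\eps)$ and $\eps^{-d}D(\phi_\eps)$ tend to the two integrals in \eqref{QC}, and (iii)$_\beta$ follows.

For $\psi\in\CV$ the map $\psi_0=\psi-\zeta ha1_{\{t>0\}}$ belongs to $\Var$. So does
\[
\phi_\eps=\eps\psi_0+\zeta(t)\,a(s)\,\{(t+\eps h(s))^+-t^+\},
\]
because $h=0$ on $\Sigma\cap\dO_1$. Outside the layer between $t=0$ and $t=-\eps h$ we have $\phi_\eps=\eps\psi$, and $R=\eps^2q(x,\psi,\nabla\psi)+o(\eps^2)$. Inside it $\phi_\eps=O(\eps)$ and $\nabla\phi_\eps=-\sgn(t)A+O(\eps)$, so $R=\kappa_\beta|t|+o(\eps)$ by Lemma~\ref{lem:freeze}. Thus $D(\phi_\eps)=O(\eps^2)$, and \eqref{red1}, \eqref{red2} give
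\[
\eps^{-2}\{\Delta E(\phi_\eps)-\beta D(\phi_\eps)\}\to\delta^2E(\psi)-\beta\|\psi\|_*^2 .
\]
This proves (ii)$_\beta$.
\end{proof}

Our main theorem is the converse, with the same constant.

\begin{theorem}\label{th:main}
Let a piecewise smooth map $y$ satisfy \textup{(i), (ii)$_\beta$} and \textup{(iii)$_\beta$} for some $\beta\ge0$. Then $\delta E\ge\beta$ for every weak-* variation. If \textup{(G$_p$)} holds, then $\delta E\ge\beta$ for every strong variation.
\end{theorem}

\begin{theorem}[Sufficient conditions]\label{th:suff}
Let $y$ be piecewise smooth.
\begin{enumerate}
\item[(a)] If \textup{(i), (ii)$_\beta$} and \textup{(iii)$_\beta$} hold with $p=2$ and some $\beta>0$, then $y$ is a weak-* local minimizer.
\item[(b)] Assume \textup{(G$_p$)}. Then \textup{(i), (ii)$_\beta$} and \textup{(iii)$_\beta$} hold for some $\beta>0$ if and only if there is $\delta>0$ such that
\[
\Delta E(\phi)\ge\delta\,D(\phi)\qquad\text{for all }\phi\in\Var\text{ with }\|\phi\|_\infty\le\delta .
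\]
In particular, these conditions make $y$ a strict strong local minimizer.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is immediate from Theorem~\ref{th:main}. If the inequality in (b) fails for $\delta=1/n$ and every $n$, we obtain a strong variation with $\delta E\le0$, contrary to Theorem~\ref{th:main}. The other implication in (b) is Theorem~\ref{th:nec}.
\end{proof}

When $\Sigma=\emptyset$ and $W$ does not depend on $u$, part (a) is \cite[Theorem 3]{gm07}, by Poincar\'e's inequality.\footnote{If also $\dO_1=\emptyset$, normalize the variations to have mean zero. The proof of Theorem~\ref{th:main} then uses (ii)$_\beta$ only for $\psi$ of mean zero.} In \cite{gm09} quasiconvexity is required with $|G|^2$ in place of $V$, together with the coercivity $\Delta E\ge c\|\nabla\phi\|_p^p-C\|\nabla\phi\|_2^2$. That version follows by applying Theorem~\ref{th:main}, with constant $0$, to $W-\beta(|F-\nabla y|^2+|u-y|^2)$.

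The following example shows that the conditions can hold at a broken extremal which is not a global minimizer, and that the interface terms in \eqref{secvar} matter.

\begin{example}
Let $d=m=2$, let $\Omega$ be the disc of radius $2$ centered at $(0,1)$, and let $\dO_1=\dO$. For $\omega>0$ and $A_0=e_1\otimes e_2$ put
\[
W=\min\{|F|^2,\ |F-A_0|^2+F_{21}-x_2\}-\omega u_1^2(u_1-x_2)^2,\qquad y=(x_2^+,0).
\]
Then (G$_2$) and (i) hold, and $E$ is unbounded below. With $t=x_2$ we have $a=e_1$, $B=e_2\otimes e_1$, $b=0$ and $\kappa=1$. Setting $q_0(G)=|G|^2+\det G\ge\frac12|G|^2$, we find
\[
W^\circ(x,0,G)+\det G=\min\{q_0(G),\ q_0(G+\sgn(x_2)A_0)+|x_2|\}.
\]
So (iii)$_\beta$ holds for small $\beta>0$. Since $\int_\Sigma h\,\partial_1\psi_2\,dx_1=\int_\Omega\det\nabla\psi\,dx$,
\[
\delta^2E(\psi)=\int_\Omega\{q_0(\nabla\psi)-\omega x_2^2\psi_1^2\}\,dx+\frac12\int_\Sigma h^2\,dx_1 .
\]
This form is coercive on $\CH$ for $\omega$ below some $\omega_*>0$, and takes negative values for $\omega>\omega_*$. In the first case $y$ is a strong local minimizer. In the second it is not even a weak-* one.

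The classical second variation, in which $h=0$, is coercive up to a value $\omega_0\ge\omega_*$. At $\omega_0$ it vanishes on $(\psi_1,0)$, where $\psi_1\in H^1_0$ is positive and $-\Delta\psi_1=\omega_0x_2^2\psi_1$. If $\omega_*=\omega_0$, then $(\psi_1,0)$ minimizes $\delta^2E$ over $\CH$, which forces $\partial_2\psi_1=0$ on $\Sigma$. By analyticity $\psi_1$ is then even in $x_2$. Hence it vanishes on the reflection of the lower arc of $\dO$, which lies inside $\Omega$. This contradiction shows that $\omega_*<\omega_0$.
\end{example}

One would like to drop (G$_p$) from Theorem~\ref{th:suff}(b). We show in Section~\ref{sec:inf} that this is impossible for any $d,m\ge2$, even for $y=0$. For the polyconvex energies of elasticity, which may be infinite when $\det F\le0$, the answer depends on the dimension.

\begin{theorem}\label{th:poly}
Let $\dO_1=\dO$ and $\beta>0$. Let $W=W(F)$ be a Borel function with values in $\R\cup\{+\infty\}$ such that $W(F)-\beta|F|^2$ is polyconvex. Suppose that $y\in C^1(\Ob;\R^m)$, that $W$ is finite and $C^2$ near $\nabla y(\Ob)$, and that \textup{(i)} and \textup{(ii)$_\beta$} hold.
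\begin{enumerate}
\item[(a)] If $d\le3$, there is $\delta>0$ such that $\Delta E(\phi)\ge\delta\|\nabla\phi\|_2^2$ for all $\phi\in W_0^{1,3}(\Omega;\R^m)$ with $\|\phi\|_\infty\le\delta$.
\item[(b)] For every $d\ge4$ there are polynomials $W$ and $y$, with $m=d+1$, that satisfy these hypotheses although $y$ is not a strong local minimizer.
\end{enumerate}
\end{theorem}

We do not know whether (a) remains true with quasiconvexity in place of polyconvexity. Our results also leave open the case of intersecting interfaces, and the question of minimality when the conditions hold only with $\beta=0$.

Sections \ref{sec:comp}--\ref{sec:loc} develop the tools for Theorem~\ref{th:main}, and Section~\ref{sec:proof} combines them. As in \cite{gm07}, we pass to a limit measure, separate the second variation by an orthogonality principle, and localize what is left. The decomposition lemma used there is not needed. Theorem~\ref{th:poly} is proved in Section~\ref{sec:inf}.

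\section{The compactness lemma}\label{sec:comp}
Let $\{\phi_n\}$ be a variation. Choose a measurable $\lambda_n(x)\in\Lambda(x)$ that attains the minimum in $V(x,\nabla\phi_n(x))$, and set
\[
\alpha_n=D(\phi_n)^{1/2},\qquad\psi_n=\phi_n/\alpha_n,\qquad H_n=\nabla\phi_n-\lambda_nA .
\]
Then
\begin{equation}\label{norm}
\int_\Omega\{\Phi(H_n)+|\lambda_nt|+|\phi_n|^2\}\,dx=\alpha_n^2 .
\end{equation}
The sequence $\psi_n$ is bounded in $H^1$ away from $\Sigma$, but in general not near $\Sigma$.

\begin{lemma}[Compactness]\label{lem:comp}
Along a subsequence, $\psi_n\to\psi$ in $L^2(\Omega)$ with $\psi\in\CH$, and either $\alpha_n\to0$ or $\psi=0$. The measures $\alpha_n^{-2}|\lambda_nt|\,dx$ converge weak-* on $\Ob$ to a measure $\gamma$, and
\begin{equation}\label{gamma}
\gamma|_\Sigma\ge\tfrac12h^2\sigma,\qquad\text{where }\jump{\psi}=ha .
\end{equation}
\end{lemma}

\begin{proof}
The measures are bounded by \eqref{norm}, so we may assume that they converge. If $\inf\alpha_n>0$, then $\psi_n\to0$ uniformly and there is nothing more to prove. We may thus assume $\alpha_n\to0$.

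\textbf{Step 1.} Let $\alpha_n\ell_n^\pm(s)$ be the measure of $\{t:\lambda_n(s,t)=\pm1\}$. Each of these two sets lies on one side of $t=0$, so
\begin{equation}\label{bath}
\tfrac12\{(\ell_n^+)^2+(\ell_n^-)^2\}\le\alpha_n^{-2}\int|\lambda_nt|\,dt .
\end{equation}
Hence $\ell_n^\pm$ are bounded in $L^2(\Sigma)$, and $\lambda_n/\alpha_n$ is bounded in $L^1(\Omega)$. As $H_n/\alpha_n$ is bounded in $L^2$, the sequence $\psi_n$ is bounded in $W^{1,1}(\Omega)$. Along a subsequence, $\psi_n\to\psi$ in $L^1$ and a.e., $H_n/\alpha_n\rightharpoonup H$ in $L^2(\Omega)$, and $\ell_n^+-\ell_n^-\rightharpoonup h$ in $L^2(\Sigma)$.

For each $\delta>0$, \eqref{norm} gives
\begin{equation}\label{tail}
\alpha_n^{-1}\int_{\{|t|>\delta\}}|\lambda_n|\,dx\le\alpha_n/\delta\to0 .
\end{equation}
Therefore the distributional gradient of $\psi$ is $H\,dx+h\,a\otimes\xi\,d\sigma$. This means that $\psi\in H^1(\Omega\setminus\Sigma)$ and $\jump{\psi}=ha$. Weak $H^1$ convergence away from $\Sigma$ gives $\psi=0$ on $\dO_1$. So $\psi\in\CH$.

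\textbf{Step 2.} Let $I_n=\int_\Omega|\psi_n||\nabla\psi_n|\,dx$ and $S_n(s)=\max_t|\psi_n(s,t)|$. The fundamental theorem of calculus, applied to $|\psi_n|^2$ in the variable $t$, gives $\int_\Sigma S_n^2\,d\sigma\le C(1+I_n)$. Consequently
\[
I_n\le\|\psi_n\|_2\|H_n/\alpha_n\|_2+C\int_\Sigma S_n(\ell_n^++\ell_n^-)\,d\sigma\le1+C(1+I_n)^{1/2}.
\]
Thus $|\psi_n|^2$ is bounded in $W^{1,1}(\Omega)$, and hence precompact in $L^1$. It follows that $\psi_n\to\psi$ in $L^2$.

\textbf{Step 3.} Fix $\delta\in(0,\delta_0)$ and let $h_n=\alpha_n^{-1}\int_{-\delta}^\delta\lambda_n\,dt$. By Step 1 and \eqref{tail}, $h_n\rightharpoonup h$ in $L^2(\Sigma)$. As in \eqref{bath}, $\frac12h_n^2\le\alpha_n^{-2}\int_{-\delta}^\delta|\lambda_nt|\,dt$. For continuous $\vartheta\ge0$ on $\Sigma$, weak lower semicontinuity now gives
\[
\int_{\{|t|\le\delta\}}\vartheta(s)\,d\gamma\ge\Big(\min_{|t|\le\delta}J\Big)\,\frac12\int_\Sigma\vartheta h^2\,d\sigma .
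\]
Letting $\delta\to0$ we obtain \eqref{gamma}.
\end{proof}

\section{The orthogonality principle}\label{sec:orth}
We keep the subsequence of Lemma~\ref{lem:comp}. Away from $\Sigma$, subtracting a small affine map from $\phi_n$ is seen only by the quadratic part of $R$.

\begin{lemma}[Orthogonality]\label{lem:orth}
Let $K\subset\Ob\setminus\Sigma$ be compact, and let $G_0$ be a matrix with $\alpha_nG_0\to0$. Then, weakly in $L^1(K)$,
\[
\alpha_n^{-2}\{R(x,\phi_n,\nabla\phi_n)-R(x,0,\nabla\phi_n-\alpha_nG_0)\}\rightharpoonup q(x,\psi,\nabla\psi)-q(x,0,\nabla\psi-G_0).
\]
\end{lemma}

\begin{proof}
Since $V\ge c\Phi$ on $K$, the sequence $\alpha_n^{-2}\Phi(\nabla\phi_n)$ is bounded in $L^1(K)$, and $\nabla\psi_n\rightharpoonup\nabla\psi$ in $L^2(K)$. With $q$ in place of $R$ the assertion holds, because the terms quadratic in $\nabla\psi_n$ cancel and $\psi_n\to\psi$ strongly.

It remains to show that the same expression, formed with $R-q$, tends to zero in $L^1(K)$. Given $\eps>0$, choose $\eta>0$ so that $|R-q|\le\eps(|\phi|^2+|G|^2)$ for $x\in K$ and $|\phi|+|G|\le2\eta$. Where $|\nabla\phi_n|\le\eta$, the expression is at most $C\eps(|\psi_n|^2+|\nabla\psi_n|^2+|G_0|^2)$ for large $n$. Elsewhere we use that $\phi_n$ and $\alpha_nG_0$ tend to zero uniformly. By (G$_p$), or by uniform continuity in the weak-* setting, the expression is there at most
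\[
o(1)\,\alpha_n^{-2}(1+|\nabla\phi_n|^p)\le o(1)\,C_\eta\,\alpha_n^{-2}\Phi(\nabla\phi_n).
\]
Let $n\to\infty$, and then $\eps\to0$.
\end{proof}

\section{The cut-off lemma}
To use quasiconvexity we must turn a piece of a variation into a test map. Multiplying by a cut-off function creates gradients between the two wells $0$ and $A_0$, where $f$ is not small. We remove them by lamination. The comparison map is itself broken, and we terminate its interface far away at negligible cost.

For $\CC=\R^d$ the next lemma is a quantitative relative of a theorem of Grabovsky and Truskinovsky \cite{gt14}, which derives quasiconvexity on an interface from quasiconvexity in the bulk.

\begin{lemma}[Cut-off]\label{lem:cut}
Let $A_0=a_0\otimes\xi_0$, where $\xi_0\ne0$ and $a_0$ may vanish. Let $\CC$ be $\R^d$ or a half-space $\{(z,\nu)<0\}$, and put $\CC_r=\{z\in\CC:|z|<r\}$. Suppose that $f$ is continuous, $|f|\le C_0\Psi$, and
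\begin{equation}\label{fqc}
\int_\CC f(\nabla v)\,dz\ge0\qquad\text{for all test maps }v .
\end{equation}
Let $\bar u(z)=c+a_0((\xi_0,z)+\tau)^+$ with $c\in\R^m$ and $\tau\in\R$, and let $0<\theta<1$. If $u$ is Lipschitz on $\CC_r$ and $|u-\bar u|\le(1-\theta)r$, then
\begin{equation}\label{cut}
\int_{\CC_{\theta r}}f(\nabla u)\,dz\ge-C\int_{\CC_r\setminus\CC_{\theta r}}\Big\{\Psi(\nabla u)+\frac{|u-\bar u|^2}{(1-\theta)^2r^2}\Big\}\,dz,
\end{equation}
where $C$ depends only on $C_0$ and $p$. The bound $|f(G)|\le C_0\Psi(G)$ is needed only for $|G|\le\|\nabla u\|_\infty+2|A_0|+2$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $\Psi_0(G)=\min_{0\le\omega\le1}\Phi(G-\omega A_0)$. We claim that for every test map $v$ and every closed set $K$
\begin{equation}\label{relax}
\int_{\CC\cap K}f(\nabla v)\,dz+C_0\int_{\CC\setminus K}\Psi_0(\nabla v)\,dz\ge0 .
\end{equation}
Let $O$ be the intersection of $\CC\setminus K$ with an open ball containing the support of $v$. On $O$ write $\nabla v=\omega_0A_0+H$, with $\omega_0\in[0,1]$ measurable and $\Phi(H)=\Psi_0(\nabla v)$. Let $Z(\omega,\cdot)$ be the $1$-periodic function equal to $\min\{(1-\omega)l,\ \omega(1-l)\}$ at $l\in[0,1]$. Then $Z(0,\cdot)=0$ and $\omega+\partial_lZ\in\{0,1\}$. For $\omega\in C_c^\infty(O;[0,1])$ put
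\[
v_j(z)=v(z)+j^{-1}Z\big(\omega(z),j(\xi_0,z)\big)\,a_0 .
\]
This test map equals $v$ outside $O$, and a.e.\ in $O$
\[
\Psi(\nabla v_j)\le\Phi\big(H+(\omega_0-\omega)A_0+O(1/j)\big).
\]
Apply \eqref{fqc} to $v_j$, let $j\to\infty$, and then let $\omega\to\omega_0$ a.e. This gives \eqref{relax}.

\textbf{Step 2.} We may assume $c=0$. Let $\eta$ be the radial function that equals $1$ for $|z|\le\theta r$, vanishes for $|z|\ge r$, and is affine in $|z|$ in between. Put $v_0=\eta(u-\bar u)$. Since $\nabla\bar u\in\{0,A_0\}$ and the distance to the segment $[0,A_0]$ is convex,
\[
\dist\big(\nabla(\bar u+v_0),[0,A_0]\big)\le\dist(\nabla u,\{0,A_0\})+\frac{|u-\bar u|}{(1-\theta)r}.
\]
So $\Psi_0(\nabla(\bar u+v_0))$ is at most $2^p$ times the integrand on the right of \eqref{cut}.

\textbf{Step 3.} Choose orthogonal coordinates $z=(z',z'')\in\R^2\times\R^{d-2}$ in which $\bar u$ and $\CC$ are invariant under translations in $z''$. Let
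\[
\tilde u=a_0\min\{((\xi_0,z)+\tau)^+,\ r|\xi_0|+|\tau|\}.
\]
This map is bounded, has gradient in $\{0,A_0\}$, and equals $\bar u$ for $|z'|\le r$.

Given $\eps>0$, take a compactly supported Lipschitz function $\eta_1:\R^2\to[0,1]$ that equals $1$ for $|z'|\le r$ and satisfies $\|\nabla\eta_1\|_\infty+\|\nabla\eta_1\|_2^2\le\eps$. A logarithmic cut-off has these properties. Take $\eta_2\in C_c^\infty(\R^{d-2};[0,1])$ equal to $1$ for $|z''|\le2$. For $L\ge r$ let $\eta_L(z)=\eta_1(z')\eta_2(z''/L)$, and let $\mathcal Z$ be the set of points $e\in\{0\}\times2r\mathbb Z^{d-2}$ with $|e|\le L$. (If $d=2$, then $\eta_L=\eta_1$ and $\mathcal Z=\{0\}$.) On $\CC$ define
\[
v=\eta_L\tilde u+\sum_{e\in\mathcal Z}v_0(\cdot-e).
\]
This is the restriction of a test map. On each of the disjoint sets $e+\CC_r$ it is a translate of $\bar u+v_0$. Outside these sets $\Psi_0(\nabla v)\le\|\tilde u\|_\infty^2|\nabla\eta_L|^2$, provided $\eps$ is small and $L$ is large. Moreover,
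\[
\int|\nabla\eta_L|^2dz\le C\eps L^{d-2}+C_\eps L^{d-4},\qquad\#\mathcal Z\ge c_rL^{d-2}.
\]
Apply \eqref{relax} with $K=\bigcup_{e\in\mathcal Z}\{|z-e|\le\theta r\}$ and divide by $\#\mathcal Z$. Letting $L\to\infty$ and then $\eps\to0$, we obtain \eqref{cut} from Step 2. For large $j$ all gradients that occur obey the bound stated in the lemma.
\end{proof}

\section{The localization principle}\label{sec:loc}
By \eqref{bounds} and \eqref{norm} we may pass to a further subsequence along which
\[
\mu_n=\alpha_n^{-2}R(x,\phi_n,\nabla\phi_n)\,dx,\qquad\rho_n=\{1+\alpha_n^{-2}V(x,\nabla\phi_n)+|\psi_n|^2\}\,dx
\]
converge weak-* on $\Ob$ to measures $\mu$ and $\rho$. Then $|\mu|\le C\rho$, $\gamma\le\rho$ and $dx\le\rho$.

\begin{theorem}[Localization]\label{th:loc}
Suppose that for every $x_0\in\Ob$ the frozen function $f$ satisfies \eqref{fqc} with $\CC=\CC(x_0)$. Then the measure
\[
\tilde\mu=\mu-q(x,\psi,\nabla\psi)\,dx-\kappa_\beta\,\gamma|_\Sigma
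\]
is nonnegative.
\end{theorem}

We use the blow-up method of Fonseca and M\"uller \cite{fm}. At a point of $\Sigma$ the variation is compared with a \emph{translated} planar interface, which absorbs the jump of $\psi$.

\begin{proof}
\textbf{Step 1.} Let $K_r=\{x\in\Ob:|x-x_0|\le r\}$. Since $\tilde\mu\ll\rho$, it suffices to prove that $\lim_{r\to0}\tilde\mu(K_r)/\rho(K_r)\ge0$ for $\rho$-a.e.\ $x_0$. By the Besicovitch differentiation theorem, for $\rho$-a.e.\ $x_0$ this limit exists and there is a matrix $G_0$ with
\begin{equation}\label{leb}
\int_{K_r}|\nabla\psi-G_0|^2dx=o(\rho(K_r)).
\end{equation}
Indeed, for the absolutely continuous part of $\rho$ we take $G_0=\nabla\psi(x_0)$ at Lebesgue points in $\Omega\setminus\Sigma$. For the singular part we take $G_0=0$. In particular $G_0=0$ if $x_0\in\Sigma\cup\dO$, and $\alpha_nG_0\to0$ by Lemma~\ref{lem:comp}. For the same reason we may assume that
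\begin{equation}\label{leb2}
\rho(K_r\setminus\Sigma)+\int_{K_r}|\psi|^2dx=o(\rho(K_r))\qquad\text{if }x_0\in\Sigma .
\end{equation}
Fix such a point $x_0$, and fix $\eps>0$ and $\theta\in(0,1)$. Below, $C$ may depend on $x_0$ and on the variation, but not on $\eps$, $\theta$, $r$ or $n$.

\textbf{Step 2.} Choose a $C^1$ chart $\Xi$ near $x_0$ with $\Xi(x_0)=0$ and $\nabla\Xi(x_0)=I$. If $x_0\in\dO$, we require that it take $\Omega$ locally to $\{(z,\nu(x_0))<0\}$. If $x_0\in\Sigma$, we require $t=(\xi_0,\Xi)$, where $\xi_0=\xi(x_0)$. The two requirements are compatible, since $\xi$ and $\nu$ are independent on $\partial\Sigma$.

If $x_0\notin\Sigma$, put $a_0=0$, take any $\xi_0\neq0$, and define near $x_0$
\[
u_n(\Xi(x))=\phi_n(x)-\alpha_nG_0(x-x_0),\qquad\mu_n'=\alpha_n^{-2}R(x,0,\nabla\phi_n-\alpha_nG_0)\,dx .
\]
If $x_0\in\Sigma$, put $a_0=a(x_0)$ and $T=I+(a_0-a)\otimes a/|a|^2$, so that $Ta=a_0$ and $T(x_0)=I$. In this case define
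\[
u_n(\Xi(x))=T(x)\phi_n(x)+a_0t^+,\qquad\mu_n'=\mu_n-\alpha_n^{-2}\kappa_\beta|\lambda_nt|\,dx .
\]
These changes of variables straighten the wells exactly: for $x_0\in\Sigma$,
\[
(\nabla u_n)\circ\Xi=(\lambda_n+1_{\{t>0\}})A_0+\hat H_n,\qquad\hat H_n=(TH_n+(\nabla T)\phi_n)(\nabla\Xi)^{-1}.
\]

In both cases $\mu_n'$ converges weak-* near $x_0$ to a measure $\mu'$, and
\begin{equation}\label{mumu}
\mu'(K_r)=\tilde\mu(K_r)+o(\rho(K_r)).
\end{equation}
For $x_0\notin\Sigma$ this follows from \eqref{leb}, because Lemma~\ref{lem:orth} gives $\mu'=\tilde\mu+q(x,0,\nabla\psi-G_0)\,dx$. For $x_0\in\Sigma$ it follows from \eqref{leb} and \eqref{leb2}.

Let $\iota=1$ if $x_0\in\Sigma$, and $\iota=0$ otherwise. For small $r$ and large $n$, Lemma~\ref{lem:freeze} yields the following inequalities between measures on $K_r$:
\begin{gather}
|\mu_n'|+\alpha_n^{-2}\Psi((\nabla u_n)\circ\Xi)\,dx\le C\rho_n,\label{dom}\\
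\big|\mu_n'-\alpha_n^{-2}f((\nabla u_n)\circ\Xi)\det\nabla\Xi\,dx\big|\le\eps\rho_n+\iota\,C_\eps|\psi_n|^2dx.\label{frozen}
\end{gather}

If $x_0\in\dO\setminus\overline{\dO_2}$, then $\phi_n$ vanishes on $\dO$ near $x_0$. We then extend $u_n$ across the boundary by $a_0(\xi_0,z)^+$, and $f(\nabla u_n)=\Psi(\nabla u_n)=0$ on the added set. So in every case $u_n$ is Lipschitz on $\CC_r$ for small $r$, where $\CC=\CC(x_0)$.

\textbf{Step 3.} By Lemma~\ref{lem:comp}, the maps $\alpha_n^{-1}\{u_n-a_0(\xi_0,z)^+\}$ converge in $L^2(\CC_{\theta r})$ to a map $\hat\psi$. Here $\hat\psi\circ\Xi$ is $T\psi$ or $\psi-G_0(x-x_0)$, extended by zero where $u_n$ was extended. The map $\hat\psi$ is $H^1$ on each side of the plane $(\xi_0,z)=0$, and its jump is a multiple of $a_0$.

Apply Poincar\'e's inequality on $\CC_{\theta r}$ to the components of $\hat\psi$ orthogonal to $a_0$, and on each side of the plane to the component along $a_0$. We obtain $c_r\in\R^m$ and $h_r\in\R$ with
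\begin{equation}\label{poinc}
\frac1{r^2}\int_{\CC_{\theta r}}|\hat\psi-c_r-h_ra_01_{\{(\xi_0,z)>0\}}|^2dz\le C\int_{\CC_{\theta r}}|\nabla\hat\psi|^2dz=o(\rho(K_r)),
\end{equation}
where we used \eqref{leb} and \eqref{leb2}. Put
\[
\bar u_n(z)=\alpha_nc_r+a_0((\xi_0,z)+\alpha_nh_r)^+ .
\]
If $\psi=0$ we take $c_r=0$ and $h_r=0$, and otherwise $\alpha_n\to0$. Hence $u_n-\bar u_n\to0$ uniformly, and
\[
\alpha_n^{-1}(u_n-\bar u_n)\to\hat\psi-c_r-h_ra_01_{\{(\xi_0,z)>0\}}\qquad\text{in }L^2(\CC_{\theta r}).
\]

\textbf{Step 4.} Let $S=\{x\in\Ob:\theta^3r\le|x-x_0|\le r\}$. For small $r$, the set $\Omega\cap\Xi^{-1}(\CC_{\theta r}\setminus\CC_{\theta^2r})$ lies in $S$, and $\Omega\cap\Xi^{-1}(\CC_{\theta^2r})$ differs from $\Omega\cap K_r$ only within $S$. As $S$ is compact, $\limsup\rho_n(S)\le\rho(S)$.

Apply Lemma~\ref{lem:cut} to $u_n$ and $\bar u_n$, with $\theta r$ in place of $r$. In the weak-* setting $\|\nabla u_n\|_\infty$ is bounded independently of $\eps,\theta,r,n$, so the constant in that lemma is independent of them too. By \eqref{dom} and \eqref{poinc},
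\[
\liminf_{n\to\infty}\alpha_n^{-2}\int_{\CC_{\theta^2r}}f(\nabla u_n)\,dz\ge-C\rho(S)-o(\rho(K_r))\qquad\text{as }r\to0 .
\]
Now test $\mu_n'$ with a continuous function, with values in $[0,1]$, that equals $1$ on $K_{\theta^3r}$ and vanishes outside $K_r$. We use \eqref{dom} on $S$, together with \eqref{frozen}, \eqref{leb2} and \eqref{mumu}, and get
\begin{equation}\label{last}
\tilde\mu(K_r)\ge-C\rho(S)-\eps\rho(K_r)-o(\rho(K_r)).
\end{equation}

There are arbitrarily small $r$ with $\rho(K_{\theta^4r})\ge\theta^{4(d+1)}\rho(K_r)$. Otherwise iteration would give $\rho(K_r)=O(r^{d+1})$, contrary to $\rho\ge dx$. For such $r$ we have $\rho(S)\le(1-\theta^{4(d+1)})\rho(K_r)$, so \eqref{last} implies
\[
\lim_{r\to0}\frac{\tilde\mu(K_r)}{\rho(K_r)}\ge-C(1-\theta^{4(d+1)})-\eps .
\]
Letting $\theta\to1$ and $\eps\to0$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}
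\textbf{Step 1.} Conditions (i) and (iii)$_\beta$ imply the hypotheses of Lemma~\ref{lem:jump}, so $R$ is defined. By (iii)$_\beta$ and Lemma~\ref{lem:null}(c),
\begin{equation}\label{Rqc}
\int_{\CC(x)}R(x,0,\nabla v)\,dz\ge0
\end{equation}
for all $x\in(\Omega\cup\dO_2)\setminus\Sigma$ and all test maps $v$. Given $x_0\in\Ob$, let $x\to x_0$ through $\dO_2$ if $x_0\in\overline{\dO_2}$, and through $\Omega$ otherwise. If $x_0\in\Sigma$ we keep $t<0$, as Definition~\ref{def:pw}(a) permits. In the limit we obtain \eqref{fqc} with $\CC=\CC(x_0)$. Thus Theorem~\ref{th:loc} applies.

\textbf{Step 2.} For $x\in\Omega\setminus\Sigma$ near $\Sigma$, \eqref{Rqc} and the Weierstrass inequality give
\[
0\le R(x,0,-\sgn(t)A(x))=\kappa_\beta(s)|t|+o(t).
\]
Hence $\kappa_\beta\ge0$ on $\Sigma$.

\textbf{Step 3.} Let $\{\phi_n\}$ be a variation. Pass to a subsequence along which $\Delta E(\phi_n)/D(\phi_n)$ tends to $\delta E$, and then to the subsequences of Sections \ref{sec:comp} and \ref{sec:loc}. Using in turn \eqref{red1}, Theorem~\ref{th:loc}, and \eqref{gamma} with Step 2 and \eqref{red2}, we find
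\[
\delta E-\beta=\mu(\Ob)\ge\int_\Omega q(x,\psi,\nabla\psi)\,dx+\int_\Sigma\kappa_\beta\,d\gamma\ge\delta^2E(\psi)-\beta\|\psi\|_*^2 .
\]
The right side is nonnegative by (ii)$_\beta$ and the density of $\CV$ in $\CH$. Theorem~\ref{th:main} is proved.\qed

\section{The behavior at infinity}\label{sec:inf}
We first show that (G$_p$) cannot be omitted from Theorems \ref{th:main} and \ref{th:suff}(b), or even replaced by the growth bound that it implies. The example rests on the failure of G\aa rding's inequality for discontinuous coefficients, a phenomenon known from \cite{zhang}.

\begin{example}
Let $d,m\ge2$, let $\Omega$ be the unit ball, and let $\dO_1=\dO$. Put $M(F)=F_{11}F_{22}-F_{12}F_{21}$, and take a smooth map $v$ with compact support in $\{1<|z|<2\}$ and $M(\nabla v)\not\equiv0$. Let $c=-LM(\nabla v)$ on this annulus, with $L$ so large that
\[
I=\int\{|\nabla v|^2+cM(\nabla v)\}\,dz<0 .
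\]
Extend $c$ by $c(2x)=c(x)$ and $c(0)=0$. Take a smooth $\eta:\R\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and set
\[
W(x,F)=|F|^2+\eta(|x||F|^2)\,c(x)M(F)+(1-\eta(|x||F|^2))\,\|c\|_\infty|F|^2 .
\]
This Lagrangian is $C^\infty$, satisfies $|W|\le C|F|^2$, and is a positive multiple of $|F|^2$ near $F=0$. Also $W\ge|F|^2+c(x)M(F)$. So $y=0$ satisfies (i), (ii)$_\beta$ and (iii)$_\beta$ with $p=2$ and some $\beta>0$. But for $r=2^{-n}$ and $\phi_n=r^{1/4}v(x/r)$, dominated convergence gives $r^{3/2-d}\Delta E(\phi_n)\to I<0$. Thus $y$ is a weak-* local minimizer and not a strong one.
\end{example}

\begin{proof}[Proof of Theorem~\ref{th:poly}(a)]
We compare $W$ with a Lagrangian of quadratic growth. The use of minors with variable coefficients in stability proofs goes back at least to Sivaloganathan \cite{siv}. We omit the argument $\phi$ of $W^\circ$, on which it does not depend here.

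\textbf{Step 1.} Fix $x_0\in\Ob$ and let $F_0=\nabla y(x_0)$. Linear combinations of minors are harmonic, so a nonzero one cannot have a local minimum. Hence the vector of minors of $F_0$ is interior to the convex hull of the vectors of minors of nearby matrices. The convex function representing $W-\beta|\cdot|^2$ is finite on that hull, and so it has a subgradient at this point. As $W$ is differentiable at $F_0$, we get for all $G$
\[
W^\circ(x_0,G)\ge\beta|G|^2+N_2(G)+N_3(G),
\]
where $N_j$ is a linear combination of $j\times j$ minors. (If $d=2$, then $N_3=0$.)

With $\beta/2$ in place of $\beta$, this inequality persists for $x$ near $x_0$. For $G$ in a small fixed ball this follows from the continuity of $W_{FF}$. For the remaining $G$, let $F_1=\nabla y(x)-F_0$ and write
\[
W^\circ(x,G)=W^\circ(x_0,G+F_1)-W^\circ(x_0,F_1)-(P(x)-P(x_0),G).
\]
Since $N_3$ is cubic, the right side is at least $\beta|G|^2+N_2(G)+N_3(G)-o(1)(1+|G|^2)$ as $x\to x_0$. A partition of unity now gives combinations $N_j(x,G)$ of $j\times j$ minors, with coefficients smooth on $\Ob$, such that
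\[
W^\circ(x,G)-N_3(x,G)\ge\tfrac12\beta|G|^2+N_2(x,G)\qquad\text{for all }x,G .
\]

\textbf{Step 2.} Let $\eta(G)\in[0,1]$ be smooth, equal to $1$ near $0$, and supported in a small ball. Set
\[
\tilde W=\eta\,(W^\circ-N_3)+(1-\eta)(\tfrac12\beta|G|^2+N_2),
\]
the first term being zero outside that ball. Then
\[
W^\circ-N_3\ge\tilde W\ge\tfrac12\beta|G|^2+N_2 .
\]
The Lagrangian $\tilde W$ satisfies (G$_2$). The zero map is an extremal for it, has the same second variation as $y$ has for $W$, and satisfies (iii)$_{\beta/2}$. By Theorem~\ref{th:suff}(b), $\int\tilde W(x,\nabla\phi)\,dx\ge c\|\nabla\phi\|_2^2$ for $\phi\in\Var$ with $\|\phi\|_\infty$ small.

Each $3\times3$ minor of $\nabla\phi$ has the form $\dv(\phi_i\nabla\phi_j\times\nabla\phi_l)$. Hence
\[
\Big|\int_\Omega N_3(x,\nabla\phi)\,dx\Big|\le C\|\phi\|_\infty\|\nabla\phi\|_2^2 .
\]
Both estimates extend by approximation to $\phi\in W_0^{1,3}$ with small $L^\infty$ norm. Together they give $\Delta E(\phi)\ge(c-C\|\phi\|_\infty)\|\nabla\phi\|_2^2$.
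\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:poly}(b)]
Let $\Omega$ be the unit ball. For maps $(w,v):\Omega\to\R\times\R^d$ and a constant $L>0$ take
\[
W=|\nabla w|^2+|\nabla v|^2+(\partial_1w+\det\nabla v)^2,\qquad y=(Lx_1x_d,0).
\]
Then $W-|F|^2$ is polyconvex, $y$ is an extremal, and $Q\ge|G|^2$. So the hypotheses hold for small $\beta>0$. We have
\[
\Delta E(0,v)=\int_\Omega\{|\nabla v|^2+(\det\nabla v)^2+2Lx_d\det\nabla v\}\,dx .
\]
We make this negative with a dipole, in the spirit of \cite{bcl,maly}.

Let $\mathcal S\subset\R^d$ be a unit sphere passing through the origin. Let $g:\R^{d-1}\to\mathcal S$ be a Lipschitz map of degree $\pm1$ that vanishes outside the unit ball. For $x=(x',x_d)$ and $l=|x_d|-\frac12$ put
\[
v_\eps(x)=\min\{\eps,(\eps-l)^+\}\;g(x'/r(l)),\qquad r(l)=\min\{\eps,\max\{\eps^2,\eps+l\}\}.
\]
For small $\eps$ this map is Lipschitz and compactly supported in $\Omega$, and $|v_\eps|\le2\eps$.

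Where $l\le0$ it takes values in $\eps\mathcal S$, so $\det\nabla v_\eps=0$ there. Also $|\nabla v_\eps|\le C\eps/r$, and $v_\eps=0$ for $|x'|>r$. Since $d\ge4$,
\[
\int_{\{l\le0\}}|\nabla v_\eps|^2dx\le C\eps^2\int_{-1/2}^0r^{d-3}\,dl\le C(\eps^{2d-4}+\eps^d)\le C\eps^d .
\]
The rest of the support lies in two cylinders $\{0<l\le\eps,\ |x'|\le\eps\}$, on which $|\nabla v_\eps|\le C$. Each cylinder is mapped with degree $\pm1$ onto the ball bounded by $\eps\mathcal S$. The two signs are opposite, because $v_\eps$ is even in $x_d$. Orient $g$ so that the sign is negative where $x_d>0$. Then
\[
\int_\Omega x_d\det\nabla v_\eps\,dx=-|\Omega|\,\eps^d+O(\eps^{d+1}).
\]
Consequently $\limsup_{\eps\to0}\eps^{-d}\Delta E(0,v_\eps)\le C-2L|\Omega|$, with $C$ independent of $L$. For large $L$ this is negative, and $y$ is not a strong local minimizer.
\end{proof}

\end{document}
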